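# Lefschetz hulls for all Noetherian ℚ-algebras and all ring homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschenbrenner and Schoutens embedded every Noetherian local ℚ-algebra faithfully flatly in an ultraproduct of rings of prime characteristic. Their construction is functorial for local homomorphisms that respect chosen coordinates and quasi-coefficient fields. We remove both the locality and the choices. Every diagram of Noetherian ℚ-algebras whose index category has locally finite groups as its endomorphism monoids embeds faithfully flatly in an ultraproduct of diagrams of prime characteristic. One can also fix one such extension for each ring so that every ring homomorphism lifts compatibly with Frobenius, and injective homomorphisms lift functorially. Finally, we show that full functoriality is impossible for ultraproducts of Noetherian rings, even if the lifts are only required to be ring homomorphisms.

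## 1. Introduction

Rings are commutative with 1. A *Lefschetz ring* is an ultraproduct $D=\operatorname{ulim}_w B_w$ of characteristic zero whose *components* $B_w$ are $\mathbb F_{p(w)}$-algebras. It carries a *Frobenius*, the ultraproduct of the $p(w)$-th power maps. A homomorphism of ultraproducts is *internal* if it is the ultraproduct of homomorphisms of the components, given for almost all $w$. Internal homomorphisms commute with Frobenius.

A *hull* of a nonzero ring $R$ is a faithfully flat homomorphism from $R$ to a Lefschetz ring. Given a hull and an element, polynomial or finitely generated ideal $a$ over $R$, we write $a_w$ for its components. For polynomials they are taken coefficientwise, and for ideals on a finite set of generators.

### Previous results

Finitely generated algebras over a Lefschetz field have hulls, by van den Dries and Schmidt [DS]. Aschenbrenner and Schoutens [AS] asked whether Noetherian rings of characteristic zero have hulls, and constructed them for local and semilocal ℚ-algebras.

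To state their main theorem, fix a suitable algebraically closed Lefschetz field $K$. The category $\mathbf{Coh}_K$ consists of quadruples $(R,\mathbf x,k,u)$. Here $R$ is Noetherian local, $\mathbf x$ generates its maximal ideal, $k$ is a quasi-coefficient field, and $u:R\to K$ is local. A morphism is a local homomorphism that respects $k$ and $u$ and sends $\mathbf x$ to an initial segment of the chosen generators of the target.

> **Theorem** [AS, Theorem 4.3]. On $\mathbf{Coh}_K$ there are functorial hulls whose components are complete Noetherian local rings with algebraically closed residue fields, and whose maps are ultraproducts of local homomorphisms.

Schoutens [Sch, §2] added relative hulls for finitely generated algebras over one fixed local ring. Both papers single out the lack of a map from the hull of $R$ to that of $R_{\mathfrak p}$ as a main drawback. Later applications, such as [DR], use the hulls of [AS] for one local homomorphism at a time. I know of no stronger general existence or functoriality theorem.

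### New results

Call a small category *admissible* if the endomorphisms of each object form a locally finite group. Throughout, $\mathsf P$ denotes one of the properties *reduced, normal, regular, Cohen–Macaulay, Gorenstein*. The zero ring has all of them.

**Theorem A.** *Let $I$ be admissible, and let $i\mapsto R_i$, $\alpha\mapsto R_\alpha$ be any functor from $I$ to nonzero Noetherian ℚ-algebras. There are hulls*
$$\eta_i:R_i\to D_i=\operatorname{ulim}_w B_{i,w},$$
*with a common ultrafilter and common characteristics $p(w)$, and internal homomorphisms $D_\alpha$, such that $D$ is a functor and $\eta$ is natural. The components can be chosen in either of the following ways.*

- **(G)** *They are finitely generated $\mathbb F_{p(w)}$-algebras.*
- **(L)** *If the $R_i$ are local and have compatible local homomorphisms $u_i$ to a field $K$, they are complete Noetherian local rings with residue field $\overline{\mathbb F}_{p(w)}$, and the maps between them are local.*

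*In both cases the following hold for every $i$.*

1. *For every finitely generated algebra $S=R_i[X]/\mathfrak a$, the map $S\to\operatorname{ulim}_w B_{i,w}[X]/\mathfrak a_w$ is faithfully flat.*
2. *If all completed local rings of $R_i/J$ have $\mathsf P$, then almost all $B_{i,w}/J_w$ have $\mathsf P$.*
3. *If $\mathfrak p\subset R_i$ is prime, then for almost all $w$ every minimal prime of $\mathfrak p_w$ has height $\operatorname{ht}\mathfrak p$.*

No excellence or finiteness of dimension is assumed, and in case (G) the homomorphisms are arbitrary. The theorem covers finite group actions, parallel arrows, and all diagrams indexed by posets. For example, it gives compatible hulls for all the rings $R/J$, $R_{\mathfrak p}$ and $\widehat{R_{\mathfrak p}}$ at once. It also applies to the poset of all Noetherian ℚ-subalgebras of a given ring.

Case (L) contains the theorem of [AS] quoted above. Indeed, $\mathbf{Coh}_K$ is essentially small. An endomorphism of $(R,\mathbf x,k,u)$ fixes $\mathbf x$, $k$ and the residue field. It therefore fixes the unique coefficient field of $\widehat R$ containing $k$, and so is the identity.

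Theorem A also answers the opening question of [AS].

**Corollary.** *A nonzero Noetherian ring has a hull if and only if it contains ℚ.*

Necessity holds because nonzero integers are units in a Lefschetz ring and faithfully flat maps reflect units. The corollary alone could also be deduced from the local case by compactness. The main content of Theorem A is its functoriality.

In Theorem A the hull is attached to the index $i$. The next theorem attaches it to the ring and allows all homomorphisms, including all automorphisms.

**Theorem B.** *Let $\mathcal S$ be any set of nonzero Noetherian ℚ-algebras. One can choose a hull $R\to D(R)$ with finitely generated components for each $R\in\mathcal S$, and a Frobenius-compatible extension $D(\alpha):D(R)\to D(S)$ of each ring homomorphism $\alpha:R\to S$ between members of $\mathcal S$, such that $D(\mathrm{id})=\mathrm{id}$ and*
$$D(\beta\alpha)=D(\beta)D(\alpha)\qquad\text{whenever $\beta$ is injective.}$$

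The restrictions that remain in Theorems A and B cannot be dropped.

**Theorem C.**

- **(a)** *No hull of $\mathbb Q[[x,t]]$ has an internal endomorphism extending the automorphism $x\mapsto x+t$, $t\mapsto t$.*
- **(b)** *No hull of $\mathbb Q[[x,y]]$ has commuting idempotent internal endomorphisms extending the substitutions $y\mapsto0$ and $x\mapsto0$.*
- **(c)** *There is no functor $D$ from the rings $\mathbb Q[[x_1,\dots,x_n]]$, $0\le n\le4$, and their local homomorphisms to the category of rings, together with natural maps $R\to D(R)$ that are hulls with Noetherian components.*

By (a) and (b), Theorem A fails for the group ℤ and for a monoid with four elements. By (a), the maps in Theorem B cannot all be internal. By (c), the word "injective" cannot be deleted from Theorem B, even if compatibility with Frobenius is abandoned.

The components constructed in [AS] have the same dimension as $R$. Ours may be larger, and (3) is the substitute. Some enlargement is needed: the example ending [AS, §4] shows that the coordinate subrings of $K[[X_1,\dots,X_6]]$ cannot all be mapped compatibly to the ultraproducts of power series rings in the same variables.

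## 2. Approximating finite diagrams of complete local rings

Descent of finite data from a complete local ring to a finitely generated algebra is a classical technique; see [PS], [AR], [HH], and [Ly] for related recent work. We need an equivariant form of it that can be iterated along a diagram.

We use the following known results.

- **Popescu's theorem** [Po]. A regular Noetherian ℚ-algebra is a filtered colimit of smooth ℚ-algebras.
- **Cohen factorization** [AFH, Theorem 1.1]. A local homomorphism $T\to S$ of Noetherian local rings, with $S$ complete, factors as $T\to T'\to S$. Here $T'$ is complete Noetherian local, $T\to T'$ is flat and local with regular closed fibre, and $T'\to S$ is surjective.
- **(P1)** If $B$ is complete Noetherian local, $y$ is a nonzerodivisor in its maximal ideal, and $B/yB$ has $\mathsf P$, then $B$ has $\mathsf P$. For normality see [EGA, 5.12.7]; the other cases are elementary.
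- **(P2)** $\mathsf P$ descends along flat local maps and ascends along regular maps. The $\mathsf P$-locus of a finitely generated algebra over ℚ or ℤ is open [Mat, §§23, 24, 32].
- **(P3)** If $M$ is a finitely generated ring and $M\otimes\mathbb Q$ has $\mathsf P$, then $M/pM$ has $\mathsf P$ for all large primes $p$ [EGA, §9.9]. In the Gorenstein case this follows from (P2), since some $M[1/N]$ is Gorenstein and flat over ℤ.

**Lemma 2.1.** *Let $T$ be Noetherian local and let $\mathbf y=y_1,\dots,y_e$ be a regular sequence in its maximal ideal. Let $E:E_2\to E_1\to E_0$ be a complex of finite free $T$-modules with $H_1(E/\mathbf yE)=0$. Then $H_1(E)=0$, and each $y_k$ is a nonzerodivisor on $H_0(E)/(y_1,\dots,y_{k-1})H_0(E)$.*

*Proof.* The case $e=0$ is trivial. By induction applied to $T/y_1T$, we have $H_1(E/y_1E)=0$, and the last assertion holds for $k\ge2$. Now use Nakayama's lemma and the exact sequence
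$$H_1(E)\xrightarrow{y_1}H_1(E)\to H_1(E/y_1E)\to H_0(E)\xrightarrow{y_1}H_0(E).\qquad\square$$

**Definition.** A *test* over a ring $C$ is a complex
$$F:\ F_2\to F_1\to F_0=C[X]$$
of finite graded free $C[X]$-modules, where $X$ is a finite tuple of variables of degree one. The test is *constant* if $X$ is empty and everything lies in degree zero. Then $H_0(F)=C/J$, and we call $J$ the *ideal of the test*. A constant test may be *labelled* with a property $\mathsf P$.

A Noetherian $C$-algebra $A$ *passes* the test if $H_1(F\otimes_CA)=0$ and, when there is a label $\mathsf P$, the ring $A/JA$ has $\mathsf P$.

**Lemma 2.2.** *Let a finite group $G$ act on a complete Noetherian local ℚ-algebra $(R,\mathfrak m)$ and on a finitely generated ℚ-algebra $C$. Let $C\to R$ be equivariant, and suppose that $R$ passes a given finite set of tests over $C$. Then there is an equivariant factorization $C\to A\to R$ in which $A$ is finitely generated over ℚ and passes these tests.*

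*Proof.* **Step 1: an invariant regular base.** Let $\kappa=R/\mathfrak m$. By averaging, lift a transcendence basis of $\kappa^G/\mathbb Q$ to $R^G$. The lifts generate a subfield of $R^G$ over which $\kappa$ is algebraic. This subfield lies in a unique coefficient field $k$ of $R$ [Mat, Theorem 28.3]. By uniqueness $k$ is $G$-stable, and it is finite over $\ell=k^G$.

For each $m$ in a finite generating set of $\mathfrak m$, take the non-leading coefficients of the polynomial $\prod_{g\in G}(Z-gm)$. Together these give invariant elements $x_1,\dots,x_n$ generating an $\mathfrak m$-primary ideal. The resulting map
$$S=\ell[[Z_1,\dots,Z_n]]\to R,\qquad Z_j\mapsto x_j,$$
is finite [Mat, Theorem 8.4], and $G$ acts $S$-linearly on $R$.

**Step 2: descent.** Write $S=\varinjlim S_\lambda$ with $S_\lambda$ smooth over ℚ. By the usual limit arguments [EGA, §8], the finite $S$-algebra $R$ with its $G$-action descends to a finite $S_{\lambda_0}$-algebra $A_{\lambda_0}$ with $G$-action. For $\lambda\ge\lambda_0$ put $A_\lambda=A_{\lambda_0}\otimes_{S_{\lambda_0}}S_\lambda$. Then $R=\varinjlim A_\lambda$.

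Choose a finite presentation of the $S_{\lambda_0}$-module $A_{\lambda_0}$. Base change it to $S$ and extend it one step to the left, obtaining an exact sequence $S^c\to S^b\to S^a$. For large $\lambda$ this descends to a complex $E$ of finite free $S_\lambda$-modules with
$$H_0(E)=A_\lambda,\qquad H_1(E\otimes_{S_\lambda}S)=0.$$
Since $C$ is finitely presented and $G$ is finite, $C\to R$ factors equivariantly through $A_\lambda$ for large $\lambda$. Fix such a $\lambda$, write $A=A_\lambda$, and let $\mathfrak q\subset A$ be the preimage of $\mathfrak m$.

**Step 3: comparison of $A_{\mathfrak q}$ with $R$.** Let $T$ be the localization of $S_\lambda$ at the preimage of the maximal ideal of $S$. Take a Cohen factorization $T\to T'\to S$. Both $T'$ and $S$ are regular, so $S=T'/\mathbf yT'$ for a regular sequence $\mathbf y$. Put
$$A'=A\otimes_{S_\lambda}T'=H_0(E\otimes_{S_\lambda}T').$$
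Then $A'/\mathbf yA'=R$, and $\mathbf y$ is $A'$-regular by Lemma 2.1. The ring $A'$ is finite over $T'$ and local modulo $\mathbf y$, so it is complete local. The map $A_{\mathfrak q}\to A'$ is flat and local, hence faithfully flat.

**Step 4: the tests.** Let $F$ be one of the tests. Apply Lemma 2.1 over $A'$ to each graded piece of $F\otimes_CA'$. This gives $H_1(F\otimes_CA')=0$, and hence $H_1(F\otimes_CA)_{\mathfrak q}=0$. The module $H_1(F\otimes_CA)$ is finitely generated over $A[X]$, so it is killed by an element of $A\setminus\mathfrak q$.

Suppose that $F$ has ideal $J$ and label $\mathsf P$. If $JR=R$, then $(A/JA)_{\mathfrak q}=0$. Otherwise Lemma 2.1 shows that $\mathbf y$ is regular on $A'/JA'$, with quotient $R/JR$. By (P1) and (P2), $(A/JA)_{\mathfrak q}$ has $\mathsf P$. In both cases $A/JA$ has $\mathsf P$ after inverting an element outside $\mathfrak q$.

So $A[1/s]$ passes all the tests for some $s\notin\mathfrak q$. As $\mathfrak q$ is $G$-stable, the algebra $A[1/\prod_g gs]$ is as required. $\square$

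**Proposition 2.3.** *Let $I$ be a finite admissible category. Let $C\to R$ be a morphism of $I$-diagrams, with each $C_i$ finitely generated over ℚ and each $R_i$ complete Noetherian local. For each $i$, fix finitely many tests over $C_i$ that $R_i$ passes. Then there is a factorization of diagrams $C\to A\to R$ in which each $A_i$ is finitely generated over ℚ and passes the tests at $i$.*

*Proof.* Transporting the tests along isomorphisms, we may replace $I$ by a skeleton. If there are morphisms $i\to j$ and $j\to i$, both composites are invertible, so $i=j$. We can therefore number the objects so that morphisms $i\to j$ exist only for $i\le j$.

Suppose the factorization has been constructed on the objects less than $j$. Form the tensor product over ℚ of $C_j$ with one copy of $A_i$ for each morphism $\alpha:i\to j$ with $i<j$. Write $\iota$ and $\iota_\alpha$ for the maps from the factors. Let $L$ be the quotient by the relations
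$$\iota_\alpha(A_\beta(a))=\iota_{\alpha\beta}(a),\qquad \iota_\alpha(\bar c)=\iota(C_\alpha(c)).$$
Here $\beta:i'\to i$ is any morphism, $a\in A_{i'}$, and $\bar c$ is the image in $A_i$ of $c\in C_i$.

The ℚ-algebra $L$ is finitely generated. The finite group $\operatorname{Aut}(j)$ acts on it by $g\circ\iota=\iota\circ C_g$ and $g\circ\iota_\alpha=\iota_{g\alpha}$. The map $C_j\to R_j$ and the composites $A_i\to R_i\xrightarrow{R_\alpha}R_j$ define an equivariant map $L\to R_j$.

Lemma 2.2 factors this map equivariantly through an algebra $A_j$ that passes the tests at $j$. For $\alpha:i\to j$ with $i<j$, let $A_\alpha$ be $\iota_\alpha$ followed by $L\to A_j$. For $g\in\operatorname{Aut}(j)$, let $A_g$ be the given action. The relations and the equivariance say exactly that this extends the factorization of diagrams to $j$. $\square$

## 3. Non-local rings and reduction modulo $p$

Call a test over a Noetherian ring $R$ *valid* if every completion $\widehat{R_{\mathfrak p}}$ passes it. By flatness, an unlabelled test with $H_1(F)=0$ is valid.

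**Proposition 3.1.** *Let $I$ be finite and admissible. Let $R$ be an $I$-diagram of Noetherian ℚ-algebras, and let $C\subset R$ be a subdiagram of finitely generated subrings. For each $i$, fix finitely many valid tests over $R_i$ whose matrices have coefficients in $C_i$.*

*For every sufficiently large prime $p$ there are a diagram $B$ of finitely generated $\mathbb F_p$-algebras and a morphism $h:C\to B$ such that:*

- *$B_i$ passes the tests at $i$;*
- *$JB_i\ne B_i$ whenever $J$ is the ideal of one of the constant tests at $i$ and $JR_i\neq R_i$.*

*Under the hypothesis of (L), one may instead take the $B_i$ to be complete Noetherian local $\overline{\mathbb F}_p$-algebras with residue field $\overline{\mathbb F}_p$, and the maps between them to be local.*

*Proof.* **Step 1: characteristic zero.** For each of the finitely many proper ideals $JR_i$ in the statement, choose a prime containing it. Let $\Sigma_i\subset\operatorname{Spec}R_i$ be the finite set of preimages of the chosen primes under the maps $R_\alpha$ with source $R_i$.

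Let $\tilde I$ be the category of pairs $(i,\mathfrak p)$ with $\mathfrak p\in\Sigma_i$. A morphism $(i,\mathfrak p)\to(j,\mathfrak q)$ is a morphism $\alpha:i\to j$ with $R_\alpha^{-1}(\mathfrak q)=\mathfrak p$. This category is finite and admissible. Proposition 2.3 gives a factorization of $\tilde I$-diagrams
$$C_i\otimes\mathbb Q\to A_{(i,\mathfrak p)}\to\widehat{(R_i)_{\mathfrak p}}$$
in which $A_{(i,\mathfrak p)}$ passes the tests at $i$. Put
$$A_i=\prod_{\mathfrak p\in\Sigma_i}A_{(i,\mathfrak p)}.$$

For $\alpha:i\to j$, define the $\mathfrak q$-component of $A_\alpha$ to be the projection to the factor $\mathfrak p=R_\alpha^{-1}(\mathfrak q)$, followed by the map $A_{(i,\mathfrak p)}\to A_{(j,\mathfrak q)}$ induced by $\alpha$. This makes $A$ an $I$-diagram under $C$. Each $A_i$ passes its tests. If $JR_i\ne R_i$, then $JA_i\neq A_i$, since $A_i$ maps to a completion at a prime containing $J$.

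**Step 2: reduction.** Choose finitely generated subrings $N_i\subset A_i$ that contain the image of $C_i$ and satisfy $N_i\otimes\mathbb Q=A_i$. Let $M_j\subset A_j$ be generated by the finitely many rings $A_\alpha(N_i)$, for $\alpha:i\to j$. Then $M$ is a diagram of finitely generated torsion-free rings under $C$, with $M\otimes\mathbb Q=A$. Put $B_i=M_i/pM_i$.

Let $F$ be a test at $i$, base changed to $M_i$. The finitely generated $M_i[X]$-module $H_1(F)$ is ℤ-torsion. By this and generic freeness [Mat, Theorem 24.1], there is an integer $N>0$ such that $H_1(F)[1/N]=0$ and $H_0(F)[1/N]$ is free over $\mathbb Z[1/N]$. For $p\nmid N$, the exact sequence
$$H_1(F)[1/N]\to H_1(F/pF)\to H_0(F)[1/N]\xrightarrow{p}H_0(F)[1/N]$$
gives $H_1(F/pF)=0$. Freeness also shows that $H_0(F/pF)\neq0$ if $H_0(F)\otimes\mathbb Q\ne0$. The labels are preserved for large $p$ by (P3). This proves the first assertion.

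**Step 3: case (L).** Take $\Sigma_i$ to consist of the maximal ideal alone. We then have compatible maps $M_i\to\widehat{R_i}\to K$. Their images generate a finitely generated ring $\Lambda$ of characteristic zero. For large $p$ we have $p\Lambda\neq\Lambda$, so there is a homomorphism $\Lambda\to\overline{\mathbb F}_p$.

This gives compatible surjections $M_i\otimes\overline{\mathbb F}_p\to\overline{\mathbb F}_p$. Let $B_i$ be the completion at the kernel. The $B_i$ form a diagram with local maps. The homomorphism $M_i/pM_i\to B_i$ is regular, so $B_i$ passes the tests by flatness and (P2). If $JR_i\neq R_i$, then $u_i(J)=0$, so $J$ maps into the maximal ideal of $B_i$. $\square$

## 4. Proof of Theorem A

Replace $I$ by a skeleton. As in Proposition 2.3, the existence of a morphism defines a partial order on the objects.

Every finitely generated subcategory of $I$ is finite and admissible. Indeed, in a composite of generators the number of non-endomorphisms is bounded, because each one strictly raises the object. The intervening endomorphisms lie in finitely generated submonoids of locally finite groups, and these are finite groups.

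**The construction.** A *window* $\omega$ consists of:

- a finite subcategory of $I$;
- a subdiagram $C\subset R$ of finitely generated subrings on that subcategory;
- finitely many valid tests with coefficients in the $C_i$.

Windows are directed by inclusion. Every morphism of $I$, every element of an $R_i$, and every valid test belongs to some window.

Let $W$ be the set of pairs $w=(\omega,p)$ such that the prime $p$ is large enough for Proposition 3.1 to apply to $\omega$. For each $w$, choose $h_w:C\to B_w$ as in that proposition, in the version (G) or (L) as desired. Choose an ultrafilter on $W$ containing all the sets
$$\{(\omega,p):\omega\supseteq\omega_0,\ p\ge p_0\}.$$
This is possible because these sets have the finite intersection property. Define
$$D_i=\operatorname{ulim}_wB_{i,w},\qquad D_\alpha=\operatorname{ulim}_wB_{\alpha,w},\qquad \eta_i(a)=\operatorname{ulim}_wh_{i,w}(a).$$
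Each term on the right is defined for almost all $w$, and each required identity holds for almost all $w$. Hence $D$ is a functor and $\eta$ is a natural ring homomorphism.

From now on fix $i$ and omit it from the notation. Write $D\langle X\rangle=\operatorname{ulim}_wB_w[X]$.

**Flatness.** Let $\mathfrak a=(a_1,\dots,a_b)$ be an ideal of $R[X]$, where $X$ may be empty. Homogenize the $a_k$ using a new variable $X_0$, and choose homogeneous generators of the syzygies of the homogenized polynomials. This gives a valid test, which almost all $B_w$ pass.

Setting $X_0=1$ is an exact functor on graded modules. We obtain an exact sequence
$$R[X]^c\to R[X]^b\to R[X]$$
with cokernel $R[X]/\mathfrak a$, whose component over $B_w[X]$ is exact for almost all $w$. Its base change to $D\langle X\rangle$ is therefore exact. Thus
$$\operatorname{Tor}_1^{R[X]}(R[X]/\mathfrak a,D\langle X\rangle)=0$$
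for every $\mathfrak a$, and $R[X]\to D\langle X\rangle$ is flat.

Every proper ideal $J\subset R$ is the ideal of a valid constant test, so $JD\neq D$. Hence $\eta$ is faithfully flat. In particular $D$ has characteristic zero, and $\eta$ is a hull.

**Assertion (1).** By base change it suffices to treat $S=R[X]$, and only faithfulness remains to be shown. Let $\mathfrak a\subset R[X]$ be a proper ideal and let $\mathfrak a^h\subset R[X_0,X]$ be its homogenization. Using homogeneous generators of $\mathfrak a^h$, form the graded rings
$$\Gamma_w=B_w[X_0,X]/(\mathfrak a^h)_w.$$
The variable $X_0$ is a nonzerodivisor modulo $\mathfrak a^h$. By flatness and Łoś's theorem, it is a nonzerodivisor on almost all $\Gamma_w$. The degree-zero part of $\Gamma_w$ is $B_w/(\mathfrak a\cap R)_w$, which is nonzero for almost all $w$.

So $\Gamma_w[1/X_0]$ is nonzero for almost all $w$, and so is its degree-zero part $B_w[X]/\mathfrak a_w$. Thus $\mathfrak aD\langle X\rangle$ is a proper ideal.

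**Assertion (2).** The beginning of a free resolution of $R/J$, labelled with $\mathsf P$, is a valid test. Almost all $B_w$ pass it.

**Assertion (3).** We use Serre's theorem [BH, Theorem 4.7.6]. If $d$ elements generate an ideal primary to the maximal ideal of a Noetherian local ring, their Koszul Euler characteristic $\chi$ is positive when the ring has dimension $d$, and is zero otherwise.

Let $d=\operatorname{ht}\mathfrak p$, and choose $\mathbf x\in\mathfrak p^{\oplus d}$ forming a system of parameters of $R_{\mathfrak p}$. Take prime filtrations of the Koszul homology modules $H_k(\mathbf x;R)$. Each factor $R/\mathfrak p'$ has $\mathbf x\subset\mathfrak p'$, so either $\mathfrak p'=\mathfrak p$ or $\mathfrak p'\not\subset\mathfrak p$.

By flatness and Łoś's theorem, two things hold for almost all $w$. First, the modules $H_k(\mathbf x_w;B_w)$ have filtrations with the corresponding factors $B_w/\mathfrak p'_w$. Second, each $\mathfrak p'_w$ with $\mathfrak p'\ne\mathfrak p$ contains a nonzerodivisor on $B_w/\mathfrak p_w$.

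For such $w$, let $Q$ be any minimal prime of $\mathfrak p_w$. Only the factors $B_w/\mathfrak p_w$ survive localization at $Q$. So the localized Koszul homology has finite length, and
$$\chi(\mathbf x_w;(B_w)_Q)=\chi(\mathbf x;R_{\mathfrak p})\cdot\operatorname{length}(B_w/\mathfrak p_w)_Q>0.$$
Hence $\operatorname{ht}Q=d$. $\square$

## 5. Proof of Theorem B

We use three known results.

- A product of flat modules over a Noetherian ring is flat [Ch].
- A first-order sentence true in a direct product is true in every finite subproduct that contains a suitable finite set of factors [FV, §6].
- Elementarily equivalent structures have isomorphic ultrapowers with respect to some ultrafilter (Keisler–Shelah; [CK, Theorem 6.1.15]).

**Proposition 5.1.** *Let $I$ be a small category in which every morphism is a monomorphism. Every $I$-diagram $R$ of nonzero Noetherian ℚ-algebras has functorial hulls with finitely generated components and Frobenius-compatible maps.*

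The ring homomorphisms $R_\alpha$ need not be injective here.

*Proof.* Let $I'$ be the disjoint union of the slice categories $I/c$. Its objects are the arrows $\gamma:i\to c$ of $I$, and a morphism $\gamma\to\delta$ is an arrow $\alpha$ with $\delta\alpha=\gamma$. There is at most one such $\alpha$, so $I'$ is admissible.

Apply Theorem A(G) to the diagram $(\gamma:i\to c)\mapsto R_i$, obtaining hulls $D_\gamma$. Put
$$E_i=\prod_{\gamma\text{ with source }i}D_\gamma,$$
with the componentwise Frobenius. This is a flat $R_i$-algebra. It is faithfully flat because $D_{\mathrm{id}_i}$ is a factor.

For $\alpha:i\to j$, define the $\delta$-component of $E_\alpha$ to be the projection to $D_{\delta\alpha}$ followed by $D_{\delta\alpha}\to D_\delta$. Then $E$ is a functor under $R$, and its maps commute with Frobenius. It remains to replace the $E_i$ by Lefschetz rings.

Work in the language of rings with an endomorphism. Let $\mathcal L$ be the class of Lefschetz rings with finitely generated components, equipped with their Frobenius. This class is closed under ultraproducts, since an ultraproduct of ultraproducts is an ultraproduct of the original components.

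Every nonempty finite subproduct of $E_i$ lies in $\mathcal L$, because the $D_\gamma$ share their ultrafilter and their characteristics $p(w)$. Take an ultraproduct of these subproducts, with respect to an ultrafilter for which each $\gamma$ occurs almost always. By the result of Feferman and Vaught, this gives $L_i\in\mathcal L$ elementarily equivalent to $E_i$.

Regard $\bigsqcup_iE_i$ and $\bigsqcup_iL_i$ as relational structures, with a unary predicate and separate symbols for the operations for each $i$. They are elementarily equivalent. Indeed, a sentence mentions only finitely many $i$, and the remaining elements form an unstructured set that is empty on both sides or infinite on both sides.

By Keisler–Shelah there is a single ultrafilter $U$ with $E_i^U\cong L_i^U$ for all $i$. So $i\mapsto E_i^U$ is a functor with values in $\mathcal L$ and Frobenius-compatible maps.

Finally, $E_i^U$ is faithfully flat over the Noetherian ring $R_i$. This is because faithful flatness amounts to preserving exact sequences $R_i^c\to R_i^b\to R_i$ and proper ideals, and each of these conditions is first-order with parameters. $\square$

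*Proof of Theorem B.* Define a category $I$ whose objects are the rings in $\mathcal S$. A morphism is a string
$$(\nu_k,\dots,\nu_1,\iota),\qquad k\ge0,$$
of composable ring homomorphisms, with $\iota$ injective and every $\nu_r$ non-injective.

To compose two strings, concatenate them and then multiply the last letter of the left string into the first letter of the right string. Composing on the left with an injective map preserves both injectivity and non-injectivity, so the result is again such a string. This composition is associative, with identities $(\mathrm{id})$.

Given the left string, the composite determines the right string, because injective maps can be cancelled on the left. So every morphism of $I$ is a monomorphism. Composing all the letters of a string defines an $I$-diagram of rings, to which we apply Proposition 5.1.

For a ring homomorphism $\alpha$, put $[\alpha]=(\alpha)$ if $\alpha$ is injective and $[\alpha]=(\alpha,\mathrm{id})$ otherwise. Let $D(\alpha)$ be the map attached to $[\alpha]$. For injective $\beta$ we have $[\beta][\alpha]=[\beta\alpha]$, which gives the theorem. $\square$

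## 6. Proof of Theorem C

In each part we transfer finitely many first-order statements from a hull to its components by Łoś's theorem. We keep the same letters for the components of elements.

### Part (a)

Put $y=e^x$ and $z=e^t$ in $\mathbb Q[[x,t]]$. Suppose the internal endomorphism exists. Then some component $B$, of characteristic $p$, has an endomorphism $\tau$ with
$$\tau x=x+t,\quad \tau t=t,\quad \tau y=yz,\quad \tau z=z,\quad y-1\in xB,\quad (z-1)B=tB.$$
By faithful flatness we may also assume that $B/xB\ne0$ and that $t$ is a nonzerodivisor on $B/xB$.

Now $\tau^px=x$ and $\tau^py=yz^p$. Applying $\tau^p$ to $y-1\in xB$ gives $yz^p-1\in xB$. Hence $(z-1)^p=z^p-1\in xB$, so $t^p\in xB$. This is a contradiction. $\square$

### Part (b)

The idea of encoding a functional equation by series in separate variables goes back to Becker [Be]. Put $f=\log(1+x)$ and $g=\log(1+y)$.

Suppose the extensions exist. Then some component $B$ of odd characteristic $p$ has commuting idempotent endomorphisms $e_1,e_2$ such that $e_1$ fixes $x,f$ and kills $y$, while $e_2$ fixes $y,g$ and kills $x$. We may also assume that $x,y$ is a regular sequence generating a proper ideal $\mathfrak n$, and that
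$$f-x\in x^2B,\qquad f-g\in(x-y)B,\qquad g-2f\in(y-2x-x^2)B.\tag{$*$}$$

As an $\mathbb F_p$-vector space, $B$ is the direct sum of the four joint eigenspaces of $e_1,e_2$, and $\mathfrak n$ is stable under both maps. So there are joint eigenvectors $b_j$, with $b_0=1$, whose classes form a basis of $B/\mathfrak n$.

A regular sequence is quasi-regular [Mat, Theorem 16.2], so $\operatorname{gr}_{\mathfrak n}B=(B/\mathfrak n)[x,y]$. It follows that $B/\mathfrak n^r$ is free over $\mathbb F_p[x,y]/(x,y)^r$ with basis $(b_j)$, for every $r$. Taking the coefficient of $b_0$ defines an $\mathbb F_p[x,y]$-linear map
$$\pi:B\to\mathbb F_p[[x,y]],\qquad\pi(1)=1.$$
Since the $b_j$ are eigenvectors, $\pi$ intertwines $e_1$ with $y\mapsto0$ and $e_2$ with $x\mapsto0$.

Thus $F=\pi(f)$ lies in $\mathbb F_p[[x]]$ and $G=\pi(g)$ lies in $\mathbb F_p[[y]]$. Applying $\pi$ to $(*)$ gives
$$F\equiv x \pmod{x^2},\qquad G(x)=F(x),\qquad F\circ\phi=2F,$$
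where $\phi=(1+x)^2-1$. Iterating, we get $F\circ\phi^{\circ(p-1)}=2^{p-1}F=F$. The series $F$ is invertible under composition, so $(1+x)^{2^{p-1}}-1=x$. This is false, by comparing degrees. $\square$

### Part (c)

Let $R=\mathbb Q[[x,t,u,v]]$, with maximal ideal $\mathfrak m$. Let $\sigma$ be the automorphism that sends $x$ to $x+t$ and fixes $t,u,v$.

**Proposition 6.1.** *Let $R\to D$ be a hull with Noetherian components. There is an element $\nu\in D$ such that every ring automorphism $\tau$ of $D$ extending $\sigma$ satisfies*
$$\tau(\nu)\equiv\nu-1\pmod{\mathfrak mD}.$$

This implies (c). Let $\varepsilon:R\to\mathbb Q$ be the residue map. For a functor as in (c), the map $D(\sigma)$ is an automorphism, $D(\varepsilon)D(\sigma)=D(\varepsilon)$, and $D(\varepsilon)$ kills $\mathfrak mD(R)$. Applying $D(\varepsilon)$ to the congruence gives $1=0$ in $D(\mathbb Q)$, a contradiction.

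*Proof of Proposition 6.1.* We define $\nu$ by a formula in the language of rings. The use of divisibility by the linear forms $u-mv$ is inspired by Delon's definition of the integers in power series rings [De].

Put $y=e^x$ and $z=e^t$. Almost every component $B$, of characteristic $p$, has the following properties.

- (i) $v$ is a nonzerodivisor on $B$, and $u$ is a nonzerodivisor on $B/vB$.
- (ii) $t$ is a nonzerodivisor on $B/(u,v,x-t)B$.
- (iii) $y-1\in xB$, $\ y-z\in(x-t)B$, and $(z-1)B=tB$.

The Noetherian ring $\bar B=B/(u,v)B$ is a finite product of connected rings $E$, one for each primitive idempotent. All the definitions in Steps 1 and 2 are given by first-order formulas independent of $B$ and $p$, with a lift of that idempotent as an extra parameter.

**Step 1: coding polynomial functions.** For every $m\in B$, the element $v$ is a nonzerodivisor modulo $u-mv$. Indeed, if $vb=(u-mv)c$, then (i) gives first $c=vc'$ and then $b=(u-mv)c'$.

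For $f,g\in B$, let $G_{f,g}\subset E^2$ be the image of
$$\{(m,r)\in B^2: f-rg\in(u-mv)B\}.$$
The graph of every polynomial function $E\to E$ has this form. To see this, lift the polynomial to $P=\sum_{k\le d}c_kT^k\in B[T]$, and take
$$f=\sum_k c_ku^kv^{d-k},\qquad g=v^d.$$
Then $f\equiv P(m)v^d$ modulo $u-mv$. So the defining condition says that $r\equiv P(m)$ modulo $u-mv$, and the image in $E^2$ is exactly the graph.

**Step 2: defining $\mathbb F_p$, its order, and the powers of $z$.** Since $E$ is connected, the zero set of $T^p-T$ in $E$ is $\mathbb F_p$. Hence $\mathbb F_p$ is definable in $E$. It is the intersection of those sets $\{m:(m,0)\in G_{f,g}\}$ that contain $0$ and are closed under $m\mapsto m+1$.

By Lagrange interpolation, every function $\mathbb F_p\to E$ is polynomial. Quantifying over $f,g$ therefore lets us quantify over all functions $\mathbb F_p\to E$, and hence over all subsets of $\mathbb F_p$.

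Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. The usual order is definable: $n\le n'$ if and only if $n'$ belongs to every subset that contains $n$ and is closed under $k\mapsto k+1$ for $k\ne-1$. The function $n\mapsto z^n$ is also definable. It is the unique function $r:\mathbb F_p\to E$ with $r(0)=1$ and $r(n+1)=zr(n)$ for $n\neq-1$.

**Step 3: the invariant.** For $a,b\in B$, let $N_E(a,b)$ be the least $n\in\{0,\dots,p-1\}$ such that
$$bz^n-1\notin(a+nt)E,$$
and let it be $0$ if there is no such $n$. Let $N(a,b)\in\bar B$ be the element whose component in each $E$ is $N_E(a,b)\in\mathbb F_p$.

By Step 2 there is one formula $\Phi(\nu;a,b)$, with parameters $t,z,u,v$, which says that the class of $\nu$ in $\bar B$ is $N(a,b)$. We claim that
$$N(x+t,yz)\equiv N(x,y)-1\pmod{(x,t)\bar B}.\tag{$**$}$$

It suffices to check this in each factor $E$ with $(x,t)E\neq E$. The membership $yz^n-1\in(x+nt)E$ holds for $n=0$, by (iii). It fails for $n=p-1$. Otherwise, modulo $(x-t)E$ we would have
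$$1\equiv yz^{p-1}\equiv z^p,$$
so that $t^p\in(x-t)E$. By (ii) this would force $E=(x-t)E$, contrary to the choice of $E$.

Hence $1\le N_E(x,y)\le p-1$. Replacing $(x,y)$ by $(x+t,yz)$ replaces $n$ by $n+1$ in the membership condition. So $N_E(x+t,yz)=N_E(x,y)-1$, which proves $(**)$.

**Step 4: conclusion.** By Łoś's theorem there is $\nu\in D$ satisfying $\Phi(\nu;x,y)$. Moreover, by $(**)$, every $\nu'\in D$ satisfying $\Phi(\nu';x+t,yz)$ is congruent to $\nu-1$ modulo $(x,t,u,v)D$.

An automorphism $\tau$ extending $\sigma$ fixes $t,z,u,v$, sends $(x,y)$ to $(x+t,yz)$, and preserves first-order formulas. So $\tau(\nu)$ is such a $\nu'$. $\square$

I do not know whether (c) remains true when non-Noetherian components are allowed. Parts (a) and (b) make no assumption on the components.
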